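\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\llb}{[\negthinspace[}
\newcommand{\rrb}{]\negthinspace]}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

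\begin{document}

\title{$F$-thresholds of hypersurfaces with equisingular reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 13A35; Secondary 14B05, 14F18, 14F30.}
\keywords{$F$-thresholds, test ideals, multiplier ideals, Milnor
number, L\^e numbers, Frobenius structures}

\maketitle

\section{Introduction}

Over the complex numbers, the jumping exponents of a hypersurface are
stable under equisingular deformations. By a theorem of Varchenko
\cite{Va}, in a family of isolated singularities with constant Milnor
number the log canonical threshold, and indeed the whole spectrum, is
constant. The hypothesis concerns a single integer, and no
simultaneous resolution of the family is required.

In positive characteristic the jumping exponents are replaced by the
$F$-jumping exponents, at which the test ideals $\tau(f^c)$ change.
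Blickle, Musta\c t\u a and Smith proved in \cite{BMS} that they form
a discrete set of rational numbers. The smallest positive one is the
$F$-pure threshold. If $f$ has integer coefficients, then by a theorem
of Hara and Yoshida \cite{HY} the $F$-pure threshold of $f$ modulo $p$
tends to the log canonical threshold of $f$ as $p$ tends to infinity.
This says nothing about a given prime. The goal of this paper is an
arithmetic version of Varchenko's theorem, which compares the two sets
of invariants at \emph{every} prime where the singularity does not
degenerate numerically.

Let $k$ be an algebraically closed field of characteristic $p$, let
$W$ be its ring of Witt vectors, and let $K=W[1/p]$. We fix $n\geq 2$
and put $\frm=(x_1,\ldots,x_n)$. Consider $f\in\frm^2\subseteq
W[x_1,\ldots,x_n]$, with images $f_K$ and $f_k\neq 0$ over $K$ and
$k$. All invariants are taken at the origin. If $g$ is a polynomial
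over a field, with ideal of partial derivatives $\Jac(g)\subseteq\frm$,
then for $N\gg 0$ the Hilbert--Samuel multiplicity
$$\Lambda_g(N)=e(\Jac(g)+\frm^N)$$
is a polynomial in $N$ (Lemma~\ref{polynomial}). We say that $f$ has
\emph{equisingular reduction} if $\Lambda_{f_K}=\Lambda_{f_k}$. For an
isolated critical point $\Lambda_g$ is the constant $\mu(g)$, so in
this case the condition is just that the Milnor number does not jump
modulo $p$. In general, it is the analogue of the constancy of the
generic L\^e numbers, or Segre numbers, of \cite{Mas} and \cite{GG}.

\begin{theorem}\label{thm_threshold}
If $f$ has equisingular reduction, then
$$\lct(f_K)-\frac{n}{p}<\fpt(f_k)\leq\lct(f_K).$$
\end{theorem}

There is no assumption on the size of $p$, and the singularity need
not be isolated. The theorem is a special case of a comparison of
ideals. For an ideal $\fra\subseteq K[x]_{\frm}$, we denote by
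$\fra_k$ the ideal of $k[x]_{\frm}$ generated by the image of
$\fra\cap W[x]$. A test ideal with exponent $\leq 0$ is understood to
be the unit ideal.

\begin{theorem}\label{thm_main}
Suppose that $f$ has equisingular reduction. Let $0\leq c<1$, and let
$\lambda\leq 1$ be the smallest jumping exponent of $f_K$ that is
larger than $c$. Then
\begin{equation}\label{eq_main}
\tau(f_k^c)\subseteq\cJ(f_K^c)_k\subseteq
\tau\bigl(f_k^{(\lceil p\lambda\rceil-n)/p}\bigr).
\end{equation}
In particular, $\tau(f_k^c)=\cJ(f_K^c)_k$ whenever
$c\leq\lambda-\frac{n}{p}$.
\end{theorem}

The first inclusion needs no hypothesis and follows from the work of
Ma and Schwede \cite{MaS}. The new statement is the second one. The
integer $\lceil p\lambda\rceil-n$ in it cannot be increased, for any
$n$ (Remark~\ref{sharp}). For isolated singularities we obtain a
matching of exponents with multiplicities, where the multiplicity of
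an $F$-jumping exponent is the amount by which the colength of the
test ideal jumps.

\begin{corollary}\label{cor_spectrum}
Suppose that $\mu(f_K)=\mu(f_k)<\infty$. Let
$\alpha_1\leq\cdots\leq\alpha_s$ be the numbers less than $1$ in the
spectrum of $f_K$, normalized to lie in $(0,n)$, and put $\alpha_i=1$
for $i>s$. Let $c_1\leq\cdots\leq c_{s'}$ be the $F$-jumping exponents
of $f_k$ in $(0,1)$. If both lists are taken with multiplicities, then
$s'\geq s$, and
$$\alpha_i-\frac{n}{p}<c_i\leq\alpha_i\quad\text{for every }i\leq s'.$$
\end{corollary}

For $p\gg 0$, an error term $C/p$ with $C$ depending on $f$ was
obtained by Musta\c t\u a and Zhang \cite{MZ}. The closest general
result is due to Musta\c t\u a \cite{Mu}, who gave an error term
depending only on $n$ and $p$, again for $p\gg 0$. Estimates at
specified primes were known for special classes: see Bhatt and Singh
\cite{BS} and Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang
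\cite{HNWZ} for homogeneous and quasi-homogeneous isolated
singularities, and Svoray \cite{Sv} for semi-quasi-homogeneous
singularities and plane curves. A polynomial over $\ZZ$ has
equisingular reduction at all but finitely many primes
(Remark~\ref{almost_all}), so Theorem~\ref{thm_main} also gives a new
proof of the asymptotic statements for such polynomials. We do not
prove the conjecture of Musta\c t\u a, Takagi and Watanabe \cite{MTW}
that the two thresholds are equal for infinitely many $p$.

The argument of Hara and Yoshida reduces a log resolution modulo $p$
and uses vanishing theorems on the reduction. Our hypothesis provides
no such resolution. We work instead with the smooth fibers $f=t$.
After an approximation, carried out in Section~\ref{sec_approx}, these
form a family of projective hypersurfaces over $W\llb t\rrb$, and
equisingularity implies that the family is smooth away from $t=0$. Its
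Gauss--Manin connection then has only one singular point in the open
$p$-adic unit disc. By Christol's transfer theorem, used as in the
work of Kedlaya and Tuitman \cite{KT}, crystalline Frobenius is
meromorphic at that point. Its matrix can therefore be read both over
$K(\!(t)\!)$ and over $k(\!(t)\!)$. Over $K(\!(t)\!)$ it multiplies
orders of vanishing by $p$, and these orders are governed by
multiplier ideals. Over $k(\!(t)\!)$, after division by $p^{n-1}$, it
inverts the Cartier operator, which governs test ideals. This is done
in Section~\ref{sec_frob}. Section~\ref{sec_rem} contains examples and
some questions.

\section{Equisingular reduction and isolated
singularities}\label{sec_approx}

We begin with the facts about test ideals that will be needed. For an
ideal $\frb$ in $k[x]$ or in $k[x]_{\frm}$, let $\frb^{[1/p]}$ be the
smallest ideal $J$ with $\frb\subseteq J^{[p]}$. This operation
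commutes with sums and with localization. By \cite[Lemma~2.1]{BMS},
for every positive integer $r$ we have
\begin{equation}\label{eq_root}
\tau(g^{r/p})=(g^r)^{[1/p]}.
\end{equation}
Looking at monomials, one sees that
\begin{equation}\label{eq_powers}
(\frm^N)^{[1/p]}\subseteq\frm^j\quad\text{if }N\geq pj+n(p-1).
\end{equation}

For $h\in k[x]$, let $h^{(p)}$ be obtained by raising the coefficients
of $h$ to the $p^{\rm th}$ power. Let $T\colon k[x]\to k[x]$ be the
$k$-linear map that sends $x^{pv}(x_1\cdots x_n)^{p-1}$ to $x^v$, and
all other monomials to zero. We have $T(a^pb)=a^{(p)}T(b)$, hence
\begin{equation}\label{eq_trace}
T(gb)=h^{(p)}\ \text{ for some }b\in k[x]\quad\Longrightarrow\quad
h\in(g)^{[1/p]}.
\end{equation}
For multiplier ideals we refer to \cite[Ch.~9]{La}.

\begin{lemma}\label{polynomial}
Let $\kappa$ be a field and $J\subseteq\frm$ an ideal in
$\kappa[x]_{\frm}$. Then $e(J+\frm^N)$ agrees with a polynomial in $N$
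for $N\gg 0$.
\end{lemma}

\begin{proof}
We may assume $J\neq 0$. Choose a projective birational morphism
$Y\to\Spec\kappa[x]_{\frm}$, with $Y$ normal, such that
$J\cO_Y=\cO_Y(-D)$ and $\frm\cO_Y=\cO_Y(-E)$ are invertible. Let $E_j$
be the components of $E$, and let $e_j$ and $d_j$ be their
coefficients in $E$ and $D$.

On the normalized blow-up of $(J+\frm^N)\cO_Y$ this ideal defines a
Cartier divisor $G$, and the divisors $D-G$ and $NE-G$ are effective
with disjoint supports. Since $e(J+\frm^N)=G\cdot(-G)^{n-1}$ and
$N^n=NE\cdot(-NE)^{n-1}$, we have
$$N^n-e(J+\frm^N)=(NE-G)\cdot\sum_{i=0}^{n-1}(-G)^i(-NE)^{n-1-i}.$$
The line bundles $\cO(G)$ and $\cO(D)$ are isomorphic near the support
of $NE-G$, so we may replace $G$ by $D$ in the sum. If $Ne_j\geq d_j$
for all $j$, then $NE-G$ pushes forward to $\sum_j(Ne_j-d_j)E_j$. The
projection formula gives
\begin{equation}\label{eq_poly}
e(J+\frm^N)=N^n-\sum_j(Ne_j-d_j)\sum_{i=0}^{n-1}
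E_j\cdot(-D)^i(-NE)^{n-1-i},
\end{equation}
which is a polynomial in $N$.
\end{proof}

\begin{remark}\label{almost_all}
If $f\in\ZZ[x]$, we may take for $Y$ a log resolution of
$\frm\cdot\Jac(f)$. The numbers on the right-hand side of
(\ref{eq_poly}) are preserved by reduction modulo almost all primes.
Hence $f$ has equisingular reduction at almost all primes. The
condition itself, of course, does not refer to $Y$.
\end{remark}

The next lemma is a version of the uniform L\^e--Iomdine formula of
\cite{Mas} that holds in positive characteristic. We denote by
$A_{N,d}$ the affine space of polynomials all of whose monomials have
degree between $N$ and $d$.

\begin{lemma}\label{general}
Let $g\in\frm^2\subseteq k[x]$, let $N\geq 2$ be prime to $p$, and let
$d>\max\{N,\deg g\}$. For general $G\in A_{N,d}(k)$, the closure of
$\{g+G=0\}$ in $\PP^n_k$ is smooth away from the origin, and
$$\mu(g+G)=e(\Jac(g)+\frm^{N-1}).$$
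\end{lemma}

\begin{proof}
View the elements of $A_{N,d}$ as sections of $\cO_{\PP^n}(d)$. Since
$d>N$, they realize every $1$-jet at every point other than the
origin. Being singular at such a point thus imposes $n+1$ conditions
on $G$, which proves the first assertion.

Put $I=\Jac(g)+\frm^{N-1}$, so that $\Jac(g+G)\subseteq I$. Let $Y$ be
the blow-up of $I\frm$ and let $y$ be a closed point in the fiber over
the origin. We view the gradient $\nabla(g+G)$ as a section of
$(I\cO_Y)^{\oplus n}$. If $\frm^{N-1}$ does not generate $I\cO_Y$ at
$y$, then $\nabla G$ vanishes at $y$ and $\nabla g$ does not.

Suppose that $\frm^{N-1}$ generates $I\cO_Y$ at $y$. Let $\xi\in
k^n\smallsetminus\{0\}$ represent the image of $y$ in the exceptional
divisor of the blow-up of $\frm$. Up to a fixed nonzero factor, the
value of $\nabla G$ at $y$ is $\nabla G_N(\xi)$, where $G_N$ is the
part of $G$ of degree $N$. The linear map $G_N\mapsto\nabla G_N(\xi)$
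is surjective: if $\xi=(1,0,\ldots,0)$, use the monomials
$x_1^{N-1}x_i$ and the fact that $p\nmid N$. Hence the vanishing of
$\nabla(g+G)$ at $y$ imposes $n$ conditions on $G$.

The fiber of $Y$ over the origin has dimension $n-1$, so for general
$G$ the gradient has no zero on it. Therefore $\Jac(g+G)$ is a
reduction of $I$ in $k[x]_{\frm}$. As it has $n$ generators, its
colength is $e(I)$.
\end{proof}

We call a polynomial $F\in\frm^2\subseteq W[x]$ of degree $d$
\emph{admissible} if
\begin{enumerate}
\item $F_k$ has degree $d$, and the closure of $\{F_k=0\}$ in
$\PP^n_k$ is smooth away from the origin;
\item $\mu(F_K)=\mu(F_k)<\infty$;
\item $p\nmid d$ and $d\geq\mu(F_k)+n$.
\end{enumerate}

Note that if $\mu(F_k)$ is finite, then $p$ and the partial
derivatives of $F$ form a regular sequence in $W\llb x\rrb$. Hence
$$Q_F=W\llb x\rrb/\Jac(F)$$
is a free $W$-module of rank $\mu(F_k)$. The Milnor algebra of $F_K$
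is one of the local factors of $Q_F[1/p]$. Therefore
$\mu(F_K)\leq\mu(F_k)$, and if equality holds, then $F$ is nilpotent
in $Q_F$.

\begin{proposition}\label{approximation}
Let $N\geq 2$ be prime to $p$, and suppose that
$e(\Jac(f_K)+\frm^{N-1})=e(\Jac(f_k)+\frm^{N-1})$. For every
sufficiently large $d$ prime to $p$ there is an admissible $F$ of
degree $d$ such that $F-f\in\frm^N$ and
$$\cJ(f_K^c)\subseteq\cJ(F_K^c)\quad\text{for all }0\leq c<1.$$
\end{proposition}

\begin{proof}
Let $\mu$ be the common multiplicity, and take
$d>\max\{N,\deg f,\mu+n\}$. Choose $G_k\in A_{N,d}(k)$ of degree $d$
as in Lemma~\ref{general}. For a lift $G\in A_{N,d}(W)$, put $F=f+G$.
Since $\Jac(F_K)\subseteq\Jac(f_K)+\frm^{N-1}$, we have
$\mu\leq\mu(F_K)\leq\mu(F_k)=\mu$. Thus $F$ is admissible.

The lifts of $G_k$ are Zariski dense in $A_{N,d}$ over $\overline K$.
We may therefore assume that, up to a scalar, $F_K$ is a general
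linear combination of generators of $(f_K)+\frm^N$. By
\cite[Proposition~9.2.28]{La}, for $c<1$ we get
$\cJ(F_K^c)=\cJ(((f_K)+\frm^N)^c)\supseteq\cJ(f_K^c)$.
\end{proof}

For an admissible $F$ with homogenization $F^h$, we put
$${\bf F}=F^h-tx_0^d,\qquad X=\{{\bf F}=0\}\subseteq\PP^n_{W[t]},$$
and we let $\pi\colon X\to\Spec W[t]$ be the projection.

\begin{lemma}\label{smooth}
There is $\Delta\in W[t]$, with $\Delta(0)$ a unit, such that $\pi$ is
smooth over $W[t,1/(t\Delta)]$.
\end{lemma}

\begin{proof}
After base change to $W\llb t\rrb$, the non-smooth locus of $\pi$ is
proper, and its closed fiber is supported at the origin. It is
therefore finite and local, so it is the spectrum of
$W\llb x,t\rrb/(F-t,\Jac(F))=Q_F$. In this ring $t=F$ is nilpotent.
Hence the image of the non-smooth locus in $\Spec W[t]$, which is
closed, is contained in $\{t=0\}$ near the point $(p,t)$.
\end{proof}

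\section{Frobenius and the Gauss--Manin connection}\label{sec_frob}

In this section $F$ is admissible, of degree $d$. Until the proof of
Theorem~\ref{thm_main} we assume that $p>n$. We identify the $n$-forms
on $\PP^n$ having a pole of order $j$ along $X$ with the expressions
$$\frac{P\,dx}{(F-t)^j},\qquad dx=dx_1\wedge\cdots\wedge dx_n,\quad
\deg_xP\leq jd-n-1.$$
All forms are relative to the $t$-line. We will work with the
$W[t]$-module
$$L=H^0\bigl(\Omega^n_{\PP^n}(nX)\bigr)\big/\,
d\,H^0\bigl(\Omega^{n-1}_{\PP^n}((n-1)X)\bigr).$$
The bound $n$ on the pole order is large enough for $L$ to contain all
the primitive cohomology of the smooth fibers, and small enough for
$L$ to remain free at the singular fiber.

\begin{lemma}\label{free}
The module $L$ is free at the maximal ideal $(p,t)$.
\end{lemma}

\begin{proof}
Let $b_e$ be the coefficient of $z^e$ in
$(1-z^{d-1})^{n+1}/(1-z)^{n+1}$. By Griffiths' theorem \cite{Gr}, the
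generic rank of $L$ is $\sum_{j=1}^nb_{jd-n-1}$. It suffices to
generate $L_{(p,t)}$ by this many elements.

Let $S=k[x_0,\ldots,x_n]$ and let $I$ be the ideal generated by the
partial derivatives of $F^h_k$. If $\Omega$ is the Euler form and
$2\leq j\leq n$, then in $L$ we have
$$(j-1)\frac{(\sum_iA_i\partial_i{\bf F})\,\Omega}{{\bf F}^j}
=\frac{(\sum_i\partial_iA_i)\,\Omega}{{\bf F}^{j-1}}$$
for forms $A_i$ of degree $(j-1)d-n$. Here $j-1$ is a unit, and we
also have $I_{d-n-1}=0$. By Nakayama's Lemma, $L_{(p,t)}$ is generated
by $\sum_{j=1}^n\dim(S/I)_{jd-n-1}$ elements. We need to show that
$\dim(S/I)_e=b_e$ for $e\leq nd-n-1$.

We use a Koszul argument that is familiar in characteristic zero (see
\cite{Di}). Since $p\nmid d$, the ideal $I$ defines the singular
scheme $\Sigma$ of $\{F^h_k=0\}$, which is finite of length at most
$\mu(F_k)$. Thus $I$ has height $n$. The Koszul complex on the $n+1$
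partial derivatives has $H_i=0$ for $i\geq 2$, and
$$H_1\simeq\Ext^n_S(S/I,S)(-(n+1)(d-1)).$$
By local duality, $(H_1)_e$ is dual to $H^1(\PP^n,{\mathcal
I}_{\Sigma}((n+1)(d-2)-e))$. If $e\leq nd-n-1$, then the twist is at
least $d-n-1\geq\mu(F_k)-1$, so this group vanishes. The Koszul
complex is therefore a resolution of $S/I$ in degree $e$, which gives
$\dim(S/I)_e=b_e$.
\end{proof}

We choose $\Delta$ in Lemma~\ref{smooth} such that $L$ becomes free
over $R=W[t,1/\Delta]$. From now on we consider $L$ and $X$ over $R$,
we fix a basis of $L$, and we put $M=L[1/t]$.

Over $R[1/t]$, and after any base change, the inclusion of
$\Omega^{\bullet}_{\PP^n}(\log X)$ in the complex
\begin{equation}\label{eq_poles}
\cO_{\PP^n}\to\Omega^1_{\PP^n}(X)\to\cdots\to\Omega^n_{\PP^n}(nX)
\end{equation}
is a quasi-isomorphism. Indeed, $X$ is smooth there, and the usual
reduction of the pole order divides only by $1,\ldots,n-1$. By Bott
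vanishing, the terms of (\ref{eq_poles}) have no higher cohomology, so
$M={\mathbb H}^n(\Omega^{\bullet}_{\PP^n}(\log X))$. As $d$ is a unit,
the residue sequence gives
\begin{equation}\label{eq_gysin}
M\simeq\ker\bigl(H^{n-1}_{\rm dR}(X/R[1/t])\to
H^{n+1}_{\rm dR}(\PP^n/R[1/t])\bigr).
\end{equation}

The Gauss--Manin connection $\nabla=\nabla_{d/dt}$ acts on $M$. By the
Monodromy Theorem, $M\otimes K(\!(t)\!)$ has a regular singularity
with rational exponents. For $\beta\in\QQ$, let $V^{\beta}$ be the
largest $K\llb t\rrb$-lattice in $M\otimes K(\!(t)\!)$ that is stable
under $t\nabla$ and on which the eigenvalues of the residue are
$\geq\beta$. We define $V^{>\beta}$ in the same way. These are
Deligne's lattices, and $tV^{\beta}=V^{\beta+1}$. For $h\in W[x]$ of
degree at most $d-n-1$, we have the regular relative $(n-1)$-form
$$\omega_h=\Res\frac{h\,dx}{F-t},$$
and we use the same symbol for its class in $M$.

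The following lemma contains what we need from Hodge theory. Its first
part is the easy direction of Varchenko's description of the
asymptotics of periods.

\begin{lemma}\label{hodge}
With the above notation, the following hold.
\begin{enumerate}
\item If $\lambda\in(0,1]$ is rational and $h\in\cJ(F_K^c)$ for all
$c<\lambda$, then $\omega_h\in V^{\lambda-1}$.
\item We have $V^{>-1}\subseteq L\otimes K\llb t\rrb$.
\end{enumerate}
\end{lemma}

\begin{proof}
The data are defined over a finitely generated field, so we may work
over $\CC$, above a small disc $B$ around $t=0$. The total space $X$
is then smooth.

(i) The form $h\,dx=\pm dt\wedge\omega_h$ is regular on $X$. For every
divisor $E$ over $X$ lying above $t=0$, with log discrepancy $A(E)$,
we have $A(E)+\ord_E(h)\geq\lambda\ord_E(t)$. If the center of $E$
contains the origin, this is the hypothesis on $h$. Otherwise it holds
because $\lambda\leq 1$ and the fiber $t=0$ is smooth away from the
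origin. In other words, $t^{-\lambda}h\,dx$ has at most logarithmic
poles. Choose a base change $t=u^e$, with $e\lambda\in\ZZ$, and a
semistable model over the $u$-disc that dominates $X$. On this model
$$u^{-e\lambda}h\,dx=\pm e\,\frac{du}{u}\wedge
u^{e(1-\lambda)}\omega_h$$
still has logarithmic poles. By \cite{St}, the class of
$u^{e(1-\lambda)}\omega_h$ lies in the canonical extension over the
$u$-disc. This means that $\omega_h\in V^{\lambda-1}$.

(ii) We use the direct image theorem for mixed Hodge modules
\cite{Sa1}, \cite{Sa2}. Since $X$ is a smooth divisor in $\PP^n\times
B$, the Hodge filtration on $\cO(*X)$ is the filtration by pole order.
Let $\cN$ be the direct image $D_B$-module given by the $n^{\rm th}$
relative de Rham cohomology of $\cO(*X)$. The steps of its Hodge
filtration are the images of the cohomology of the subcomplexes with
bounded poles. By Bott vanishing, one of these steps, say $F_j\cN$, is
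the image of $L\otimes\cO_B$. It agrees with $\cN$ away from $t=0$.

The step $V^{>-1}\cN$ of the Kashiwara--Malgrange filtration has no
$t$-torsion and is identified with Deligne's lattice $V^{>-1}$.
Moreover, by \cite[3.2.1]{Sa1} we have
$$t(F_j\cN\cap V^{\beta}\cN)=F_j\cN\cap V^{\beta+1}\cN\quad\text{for }
\beta>-1.$$
If $y$ is a germ of a section of $V^{>-1}\cN$, then $t^iy\in F_j\cN$
for $i\gg 0$. Applying the last equality $i$ times gives $y\in
F_j\cN$, as required.
\end{proof}

\begin{lemma}\label{tame}
The exponents of $\nabla$ at $t=0$ have denominators prime to $p$.
\end{lemma}

\begin{proof}
Let $\ell\neq p$ be a prime. By Lemma~\ref{smooth}, the sheaf
$R^{n-1}\pi_*\ZZ_{\ell}$ is lisse on $\Spec W\llb t\rrb[1/t]$. The
ring $W\llb t\rrb$ is regular and strictly henselian, and the generic
point of $\{t=0\}$ has characteristic zero. By Abhyankar's Lemma
\cite[XIII, 5.3]{SGA}, every finite quotient of the fundamental group
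of $\Spec W\llb t\rrb[1/t]$ has order prime to $p$. The local
monodromy at $t=0$ in characteristic zero acts through this group.
Hence its eigenvalues, which are roots of unity, have order prime to
$p$.
\end{proof}

We now bring in the Frobenius. Let $\cE$ be the $p$-adic completion of
$W\llb t\rrb[1/t]$. Its elements are the series $\sum_{i\in\ZZ}a_it^i$
with $a_i\in W$ and $a_i\to 0$ as $i\to-\infty$, and
$\cE/p\cE=k(\!(t)\!)$. Let $\phi$ be the endomorphism of $\cE$ that
acts on $W$ by the Witt vector Frobenius and sends $t$ to $t^p$. Put
$H=H^{n-1}_{\rm dR}(X/R[1/t])\otimes\cE$. Crystalline cohomology
provides a horizontal map $\Phi\colon\phi^*H\to H$, which is an
isomorphism after inverting $p$. We recall two of its properties.

\begin{itemize}
\item[(a)] If $\omega$ is a regular relative $(n-1)$-form, then
$\Phi(\phi^*\omega)=p^{n-1}\eta$ for some $\eta\in H$. Restrict
$\eta$ modulo $p$ to an affine open subset of $X_{k(\!(t)\!)}$ and
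apply the Cartier operator relative to $k(\!(t)\!)$. The result is
$\phi^*\omega$ modulo $p$.
\item[(b)] In a basis defined over $R[1/(pt)]$, the entries of the
matrix of $\Phi$ converge on some annulus $\rho<|t|<1$.
\end{itemize}

Property (a) is part of the Fontaine--Laffaille structure on the
cohomology of a smooth projective family of relative dimension
$n-1\leq p-2$; see \cite[Theorem~6.2]{Fa} and its proof. On an affine
open subset with a lifting of Frobenius, $\eta$ is represented by the
pull-back of $\omega$ divided by $p^{n-1}$, and modulo $p$ this is the
inverse Cartier operator. Property (b) is the overconvergence of the
Gauss--Manin $F$-isocrystal of a smooth proper liftable family; see
\cite[Th\'eor\`eme~5]{Be} and \cite{Ts}.

By (\ref{eq_gysin}), the submodule $M\otimes\cE$ of $H$ is preserved
by $\Phi$, and the quotient has no $p$-torsion. We therefore regard
$\Phi$ as a map on $M\otimes\cE$, and (a) holds there too. The next
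proposition is where we need that $t=0$ is the only singular fiber in
the open unit disc. Its proof follows an argument of Kedlaya and
Tuitman \cite{KT}.

\begin{proposition}\label{meromorphic}
In the chosen basis of $L$, the matrix of $\Phi$ has entries in
$W\llb t\rrb[1/t]$. The induced map on $M\otimes K(\!(t)\!)$ satisfies
$\Phi(\phi^*V^{\beta})\subseteq V^{p\beta}$ for every $\beta$.
\end{proposition}

\begin{proof}
A matrix in ${\rm GL}(K[t,t^{-1}])$ takes the basis of $L$ to a basis
of $V^0$. In the new basis the matrix $A(t)$ of $t\nabla$ has entries
in $K[t,1/\Delta]$. Since $\Delta(0)$ is a unit, these entries have no
poles in the disc $|t|<1$. By Lemma~\ref{tame}, the eigenvalues of
$A_0=A(0)$ lie in $\ZZ_{(p)}\cap[0,1)$. The existence of the Frobenius
structure implies that the generic radius of convergence at $|t|=1$ is
equal to $1$; see \cite[Theorem~17.2.1]{Ke}.

Under these hypotheses, Christol's transfer theorem (\cite{Ch},
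\cite[Theorem~13.7.1]{Ke}) says that the formal change of basis taking
$A(t)$ to $A_0$ converges for $|t|<1$. Applying it to the dual
connection, we see that the inverse matrix converges there too. By
(b), in the resulting basis $\Phi$ is given by a series
$\sum_{i\in\ZZ}\Phi_it^i$ that converges on an annulus. Horizontality
reads
$$(i+A_0)\Phi_i=p\,\Phi_i\,\phi(A_0).$$
If $\Phi_i\neq 0$, it follows that $i=p\beta-\beta'$ for two
eigenvalues $\beta$, $\beta'$ of $A_0$. Hence only finitely many
$\Phi_i$ are nonzero.

Both changes of basis are meromorphic at $t=0$. So in the basis of $L$
the entries of $\Phi$ involve only finitely many negative powers of
$t$. They also lie in $\cE$, hence in $W\llb t\rrb[1/t]$. Finally,
$\Phi(\phi^*V^{\beta})$ is a lattice stable under $t\nabla$ on which
the eigenvalues of the residue are $\geq p\beta$. It is therefore
contained in $V^{p\beta}$.
\end{proof}

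\begin{theorem}\label{thm_admissible}
Let $F$ be admissible of degree $d$, and let $\lambda\in(0,1]$ be a
rational number such that $r=\lceil p\lambda\rceil-n$ is positive. If
$h\in W[x]$ has degree at most $d-n-1$ and lies in $\cJ(F_K^c)$ for
all $c<\lambda$, then $h_k\in(F_k^r)^{[1/p]}$.
\end{theorem}

\begin{proof}
Put $a=p-\lceil p\lambda\rceil\geq 0$ and
$\eta=p^{1-n}\Phi(\phi^*\omega_h)$. By (a), the coordinates of $\eta$
in the basis of $L$ lie in $\cE$. By Proposition~\ref{meromorphic},
they are meromorphic at $t=0$. Lemma~\ref{hodge}(i) and the same
proposition give $\eta\in V^{p\lambda-p}$. Using
Lemma~\ref{hodge}(ii), we obtain
$$t^a\eta\in V^{p\lambda-\lceil p\lambda\rceil}\subseteq V^{>-1}
\subseteq L\otimes K\llb t\rrb.$$
The coordinates of $t^a\eta$ thus have coefficients in $W$ and involve
no negative powers of $t$. This shows that $t^a\eta\in L\otimes W\llb
t\rrb$. Consequently, the reduction of $t^a\eta$ modulo $p$ is the
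class of a form
$$\theta=\frac{P\,dx}{(F_k-t)^n},\qquad P\in k\llb t\rrb[x].$$

Let $C$ be the Cartier operator relative to $k(\!(t)\!)$. It is
$k(\!(t)\!)$-linear, and takes values in forms on the Frobenius twist,
where $X$ has the equation $F_k^{(p)}-t^p$. By the quasi-isomorphism
(\ref{eq_poles}), $\theta$ is locally the sum of a logarithmic form
and an exact form, and the residue of the logarithmic form represents
$t^a\eta$. Hence $C(\theta)$ is a global logarithmic $n$-form. Since
$C$ commutes with residues, (a) shows that the residue of $C(\theta)$
is $t^a\phi^*\omega_h$. A logarithmic $n$-form on $\PP^n$ is
determined by its residue, so
$$C(\theta)=\frac{t^ah_k^{(p)}\,dx}{F_k^{(p)}-t^p}.$$

On the other hand, write $\theta=P(F_k-t)^{p-n}dx/(F_k-t)^p$. If we
extend $T$ to a $k\llb t\rrb$-linear map, then $C(b\,dx)=T(b)\,dx$ for
every polynomial $b$, and $C$ takes the denominator $(F_k-t)^p$ to
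$F_k^{(p)}-t^p$. Therefore
$$T\bigl(P\cdot(F_k-t)^{p-n}\bigr)=t^ah_k^{(p)}.$$
Since $P$ involves no negative powers of $t$, the coefficient of $t^a$
in $P\cdot(F_k-t)^{p-n}$ is divisible by $F_k^{p-n-a}=F_k^r$.
Comparing the coefficients of $t^a$ gives $T(F_k^rb)=h_k^{(p)}$ for
some $b\in k[x]$, and we conclude by (\ref{eq_trace}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We start with the second inclusion. Put $r=\lceil p\lambda\rceil-n$.
We may assume that $r>0$, which forces $p>n$. Let
$h\in\cJ(f_K^c)\cap W[x]$. By the choice of $\lambda$, we have
$h\in\cJ(f_K^{c'})$ for every $c'<\lambda$.

Since $f$ has equisingular reduction,
Proposition~\ref{approximation} applies to every large $N$ prime to
$p$. It gives an admissible $F$ of degree at least $\deg h+n+1$ such
that $F-f\in\frm^N$ and $h\in\cJ(F_K^{c'})$ for every $c'<\lambda$. By
Theorem~\ref{thm_admissible},
$$h_k\in(F_k^r)^{[1/p]}\subseteq(f_k^r)^{[1/p]}+(\frm^N)^{[1/p]}.$$
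Let $N$ go to infinity. It follows from (\ref{eq_powers}), Krull's
Intersection Theorem and (\ref{eq_root}) that
$h_k\in\tau(f_k^{r/p})$ in $k[x]_{\frm}$.

For the first inclusion, both sides are unchanged if $c$ is increased
slightly, so we may assume $c\in\ZZ_{(p)}$. Let $Y$ be a normal
scheme, projective and birational over $\Spec W[x]$, whose generic
fiber is a log resolution of $f_K$. Let $\frb\subseteq W[x]$ be the
ideal of global sections of $\cO_Y(K_{Y/W[x]}-\lfloor c\cdot{\rm
div}(f)\rfloor)$, so that $\frb\subseteq\cJ(f_K^c)\cap W[x]$. By
\cite[Theorem~6.21]{MaS}, for a large enough perfectoid big
Cohen--Macaulay algebra, the corresponding test ideal of the pair
$(W\llb x\rrb,c\cdot{\rm div}(f))$ is contained in $\frb W\llb x\rrb$.
By the restriction theorem \cite[Theorem~6.27]{MaS}, its image in
$k\llb x\rrb$ contains $\tau(f_k^c)$. The first inclusion follows by
faithful flatness of completion.

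If $c\leq\lambda-n/p$, then $c\leq r/p$, so the last ideal in
(\ref{eq_main}) is contained in the first one, and all three are
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_threshold}]
Let $\lambda=\lct(f_K)$. Taking $c=0$ in (\ref{eq_main}), we get
$\fpt(f_k)>(\lceil p\lambda\rceil-n)/p\geq\lambda-n/p$. The upper
bound is clear if $\lambda=1$. If $\lambda<1$, it follows from
$\tau(f_k^{\lambda})\subseteq\cJ(f_K^{\lambda})_k\subseteq\frm$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_spectrum}]
For $c<1$, the colength of $\cJ(f_K^c)$ is the number of spectral
numbers that are $\leq c$; see \cite{Bu}. The quotient
$W[x]/(\cJ(f_K^c)\cap W[x])$ is finite and torsion-free over $W$, so
$\cJ(f_K^c)_k$ has the same colength. The first inclusion in
(\ref{eq_main}) now gives $s'\geq s$ and $c_i\leq\alpha_i$. The second
one, for $c$ slightly smaller than $\alpha_i$, shows that the test
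ideal with exponent $(\lceil p\alpha_i\rceil-n)/p$ has colength less
than $i$. Hence $c_i>\alpha_i-n/p$.
\end{proof}

\section{Remarks and open problems}\label{sec_rem}

Theorem~\ref{thm_main} locates all $F$-jumping exponents, also when
the singularity is not isolated.

\begin{proposition}
If $f$ has equisingular reduction, then every positive $F$-jumping
exponent of $f_k$ lies in $(\lambda-\frac{n}{p},\lambda]$ for some
jumping exponent $\lambda$ of $f_K$.
\end{proposition}

\begin{proof}
Both sets of exponents are periodic with period $1$, so we may
consider an $F$-jumping exponent $c\in(0,1]$. Choose consecutive
jumping exponents $\lambda'<c\leq\lambda$ of $f_K$, allowing
$\lambda'=0$. If $c\leq\lambda-n/p$, then Theorem~\ref{thm_main} shows
that $\tau(f_k^{c'})=\cJ(f_K^{\lambda'})_k$ for every
$c'\in[\lambda',c]$, a contradiction.
\end{proof}

\begin{remark}\label{sharp}
Let $f=x_1^d+\cdots+x_n^d$ with $d>n$, and let $p\equiv-1$ modulo $d$.
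The Milnor number is $(d-1)^n$ in both characteristics, and
$\lambda=\lct(f_K)=n/d$. The largest $r$ with
$f_k^r\not\in\frm^{[p]}$ is
$$n\left\lfloor\frac{p-1}{d}\right\rfloor=\frac{n(p+1)}{d}-n
=\lceil p\lambda\rceil-n.$$
Thus for every $n$, and for infinitely many $p$, the inclusion
(\ref{eq_main}) fails if $\lceil p\lambda\rceil-n$ is increased by
one.

Some hypothesis on the reduction is clearly needed. For
$f=p(x^2+y^2)+x^d+y^d$ we have $\lct(f_K)=1$ and $\fpt(f_k)\leq 2/d$.
\end{remark}

\begin{remark}
There is also an estimate when the reduction is equisingular only up
to a given order. Suppose that the hypothesis of
Proposition~\ref{approximation} holds for one value of $N$, and let
$F$ be as in that proposition. We have $\lct(F_K)\geq\lct(f_K)$, while
$|\fpt(F_k)-\fpt(f_k)|\leq n/N$ by \cite[Corollary~3.4]{BMS}.
Theorem~\ref{thm_threshold} for $F$ gives
$$\fpt(f_k)>\lct(f_K)-\frac{n}{p}-\frac{n}{N}.$$
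\end{remark}

\begin{remark}\label{intrinsic}
One can start instead with a polynomial $g$ over $k$. Its log
canonical threshold, defined using all divisors over the ambient
space, is at least $\fpt(g)$. By the description in terms of jet
schemes \cite{Zh} and semicontinuity of dimension, it is at most the
log canonical threshold of any lift of $g$ vanishing at the origin.
Hence if $g$ has a lift to $W$ with equisingular reduction, then
\begin{equation}\label{eq_intrinsic}
0\leq\lct(g)-\fpt(g)<\frac{n}{p}.
\end{equation}
For example, suppose that $g\in\frm^2$ is convenient and nondegenerate
with respect to its Newton polyhedron, in the sense of Kouchnirenko
\cite{Ko}. Then $\mu(g)$ is the Newton number, which is a lower bound
for the Milnor number of every lift with the same support. All such
lifts therefore have equisingular reduction.
\end{remark}

Our method gives no information when every lift of $g$ has other
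critical values in the open unit disc, since the Frobenius matrix may
then have further singularities.

\begin{question}
Does (\ref{eq_intrinsic}), perhaps with another constant depending
only on $n$, hold for every $g\in k[x_1,\ldots,x_n]$ vanishing at the
origin?
\end{question}

We have also used that $W$ is unramified, in order to have a lifting
of Frobenius on the base.

\begin{question}
Does Theorem~\ref{thm_main} remain true over a ramified extension of
$W$, with an error term depending on the ramification index?
\end{question}

\end{document}
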